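# Graph recovery for discretely observed high-dimensional functional data: the minimax threshold and division of observational regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A main use of covariance estimates for high-dimensional functional data is to learn the conditional independence graph of the curves. This paper determines how strong the edges must be for this to be possible when $p$ Gaussian curves are measured with noise at $N\ge2$ random times on each of $n$ subjects. For covariance smoothness $\alpha\geq 2$, bounded regression operators and bounded degree, the minimax threshold for the operator norm of the conditional cross-covariance is shown to be of exact order
$$\{\log(p)/n\}^{1/2}+(nN^2)^{-\alpha/(2\alpha+1)}.$$
No incoherence, spectral gap, condition number or separability assumption is made. For twice differentiable covariances, the threshold is that of fully observed curves precisely when $N\gtrsim n^{1/8}\{\log(p)\}^{-5/8}$. Estimating the covariance to the same accuracy is shown to require at least the square of this number of measurements. A convex estimator attains the threshold for graphs of arbitrary degree when $N$ is bounded or exceeds that square.

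*Keywords:* Conditional independence, Cross-fitting, Functional graphical models, High-dimensional data, Minimax lower bounds

*2020 MSC:* Primary 62H22; Secondary 62R10, 62C20

## 1. Introduction

The accuracy of functional data methods depends on the number $n$ of subjects and on the number $N$ of measurements per curve. For a single curve with twice differentiable mean and covariance, estimation becomes parametric when $N$ reaches the order $n^{1/4}$ [5, 23]. Petersen [14] and Guo et al. [8] extended the analysis of local linear smoothers to $p$ curves per subject. Their bound on the largest covariance error is $\{\log(p)/(nN^2)\}^{1/3}+\{\log(p)/n\}^{1/2}$, which places the boundary between sparse and dense data at $N\asymp\{n/\log(p)\}^{1/4}$. In [14], these rates are intended as input to the theory of methods such as graphical model estimation, and it is noted that other learning tasks may divide the regimes differently. Minimax results across regimes have since been obtained for linear regression and principal components [19, 20].

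For functional graphical models, the available theory gives sufficient conditions for particular procedures. The graphical lasso of [15] works with truncated expansions, and that of [22] assumes partial separability. Neighborhood selection [24] assumes Hilbert–Schmidt regression operators. The functional graphical lasso of [18] accepts any preliminary covariance estimate, under a spectral gap and an incoherence condition. Sparse designs are treated in [16] for a different target, the graph at each time point. Tests for edges are developed in [7, 11], and [11] obtains the rate $n^{-1/2}$ for a single test with fully observed curves. These works measure edge strength in several ways, and none appears to give a lower bound in terms of $N$. It has therefore not been known how many measurements graph recovery requires.

This paper answers that question for graphs of bounded degree (Corollary 1). Under the smoothness assumptions of [14], the weakest edges that can be recovered have strength of order
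$$\{\log(p)/n\}^{1/2}+(nN^2)^{-2/5}.$$
Up to factors of $\log(p)$, the dense regime thus begins at $n^{1/8}$ instead of $n^{1/4}$. This cannot be deduced from any bound on the covariance error, since the minimax covariance error is at least of order $(nN)^{-2/5}$, even in operator norm (Theorem 4). For graphs of arbitrary degree, the same threshold is attained by a convex program when $N$ is bounded or $N\gtrsim n^{1/4}$. For growing degree and intermediate $N$, a gap of at most the square root of the degree remains.

Several ingredients are adapted from earlier work. The convex estimator is an operator version of the Dantzig selector [4, 6, 21], and the use of an $\ell_1$ bound in place of a condition number parallels [10]. The optimal estimator checks a conditioning set by enlarging it, as in [3, 12], and uses the weighted ridge form of the group lasso [1]. It also uses the product form of the bias of residual covariances [11], and fits the two regressions on separate samples [13]. The lower bounds follow the mixture method [9]. The main new step is to show that the dominant error in a ridge regression on discretely observed curves is conditionally Gaussian and can be cancelled, with no control on the conditioning of the covariance.

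Section 2 states the model and assumptions. Section 3 gives the estimators and upper bounds, and Section 4 gives the lower bounds and the division of regimes. Section 5 discusses what remains open, and Section 6 contains the proofs.

## 2. Methodology

Let $X=(X_1,\ldots,X_p)$, $p\ge2$, be a measurable Gaussian process on $[0,1]$ with means $\mu_j$ and continuous covariance functions $\gamma_{jk}$. Put $U_j=X_j-\mu_j$, and let $\Gamma_{jk}$ be the operator on $L^2[0,1]$ with kernel $\gamma_{jk}$. The symbol $\|\cdot\|$ denotes the Euclidean or $L^2$ norm of a vector and the operator norm of a matrix or operator. The Frobenius norm is $\|\cdot\|_F$.

For $j\ne k$, let $\Lambda_{jk}$ be the operator with kernel
$$\mathrm{Cov}\{X_j(s),X_k(t)\mid X_l,\ l\ne j,k\}.$$
As in [15], the edge set is $\mathcal E=\{\{j,k\}:\Lambda_{jk}\neq0\}$. The *strength* of an edge is $\|\Lambda_{jk}\|$, the largest conditional covariance between unit-norm linear functionals of the two curves. Write $\mathcal E(\tau)$ for the set of edges of strength greater than $\tau$.

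### 2.1. Observational Designs

For independent copies $X_i=(X_{i1},\ldots,X_{ip})$ of $X$ and $N\ge2$, the data are the times $T_{ij\ell}$ and
$$Y_{ij\ell}=X_{ij}(T_{ij\ell})+\epsilon_{ij\ell},\qquad i\le n,\quad j\le p,\quad \ell\le N. \tag{1}$$
Constants $\alpha\ge2$ and $L,M\ge1$ are fixed throughout.

- **A1.** The vectors $(T_{i1\ell},\ldots,T_{ip\ell})$ are iid over $(i,\ell)$. Their marginal densities $f_j$ are $L$-Lipschitz and satisfy $L^{-1}\le f_j\le L$.
- **A2.** The vectors $(\epsilon_{i1\ell},\ldots,\epsilon_{ip\ell})$ are iid over $(i,\ell)$, and $E\exp(s\epsilon_{ij\ell})\le\exp(L^2s^2/2)$ for all real $s$. The curves, times and errors are mutually independent.

Dependence across $j$ is unrestricted. Hence A1 covers both designs of [14]: the fully random (FR) design, with times independent across $j$, and the simultaneous random (SR) design, with times common to all $j$. The means, densities and error distributions are unknown.

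### 2.2. Technical Assumptions on Model Parameters

Let $H^\alpha$ be the Sobolev space of order $\alpha$ on $[0,1]$.

- **A3.** For all $j,k,t$ and $u\in L^2[0,1]$, $|\mu_j(t)|\le L$, $\gamma_{jj}(t,t)\le L$ and $\|\Gamma_{jk}u\|_{H^\alpha}\le L\|u\|$.
- **A4.** The graph has maximum degree at most $d$, where $1\le d<p$. There are operators $B_{jk}$, equal to zero unless $\{j,k\}\in\mathcal E$, such that for every $j$
$$E(U_j\mid X_k,\ k\ne j)=\sum_{k\ne j}B_{jk}U_k,\qquad \sum_{k\ne j}\|B_{jk}\|\le M.$$

Bounded second partial derivatives of the $\gamma_{jk}$, as assumed in [14], give the smoothness in A3 with $\alpha=2$. Brownian motion also satisfies A3 with $\alpha=2$. The operators in A4 need not be compact, and the curves may be arbitrarily close to collinear.

**Definition 1.** Let $\mathcal P(\tau)$ be the set of models satisfying A1–A4 in which every edge has strength at least $\tau$. The minimax threshold is
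$$\tau^*=\inf\Big\{\tau>0:\ \inf_{\hat{\mathcal E}}\sup_{\mathcal P(\tau)}\Pr(\hat{\mathcal E}\ne\mathcal E)\le1/4\Big\}.$$

**Remark 1.** The bound $M$ cannot be dropped, in line with the impossibility result of [11]. Take smooth orthonormal functions $\varphi_1,\varphi_2$ and independent standard normal $V_0,\ldots,V_5$. Up to a fixed scaling, let
$$X_1=(V_0+V_1)\varphi_1+(V_3+V_4)\varphi_2,\quad X_2=(V_0+V_2)\varphi_1+(V_3+V_5)\varphi_2,\quad X_3=sV_0\varphi_1+V_3\varphi_2 .$$
The edge $\{1,2\}$ is present only for $s=0$, and all edges have strength bounded away from zero. With Gaussian errors, the law of the data is continuous in $s$ in total variation. Thus no sample size distinguishes the two graphs uniformly in $s$.

Below, $c,c_0,C,C_1,C_2$ are positive constants depending only on $(\alpha,L,M)$. The values of $c$ and $C$ may change between occurrences.

### 2.3. Basis Coefficients

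Let $\mathcal S_m$ be the space of piecewise polynomials of degree less than $\lceil\alpha\rceil$ on $m$ equal cells. Given a target accuracy $\delta$, take $m$ to be the largest power of two not exceeding $\delta^{-1/\alpha}$. Let $\phi=(\phi_1,\ldots,\phi_K)^\top$ be an orthonormal basis of $\mathcal S_m$, so that $K=\lceil\alpha\rceil m$ and $\|\phi(t)\|^2\le CK$.

Choose disjoint sets $I_1,I_2\subset\{1,\ldots,N\}$ of size $N'=\lfloor N/2\rfloor$. For the $i$th pair of subjects and $h\in\{1,2\}$, define
$$Z_{ij}^h=\frac1{\sqrt2N'}\sum_{\ell\in I_h}\big\{Y_{2i-1,j\ell}\,\phi(T_{2i-1,j\ell})-Y_{2i,j\ell}\,\phi(T_{2i,j\ell})\big\},$$
and stack these vectors into $Z_i^h\in\mathbb R^{pK}$. With $\mathbb P$ denoting the average over a batch of $\lfloor n/12\rfloor$ pairs, set
$$\hat\Sigma=\tfrac12\,\mathbb P\big(Z^1Z^{2\top}+Z^2Z^{1\top}\big). \tag{2}$$
Its $K\times K$ blocks are written $\hat\Sigma_{jk}$. Pairing subjects removes the mean, and splitting the measurements removes the error variance.

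Estimators based on (2) are used when $\delta\le c_0$, for a small constant $c_0$. Otherwise the empty graph is returned, and the conclusions below are trivial because $\|\Lambda_{jk}\|\le L$.

## 3. Graph Recovery

### 3.1. A Convex Estimator

Let $\hat\Gamma=(\hat\Gamma_{jk})$ be any array of operators or matrices, and let $M',\lambda>0$. Call $k$ *dispensable for* $j$ if there are operators $A_l$, $l\ne j,k$, with
$$\sum_{l\ne j,k}\|A_l\|\le M',\qquad \max_{l'\ne j}\Big\|\hat\Gamma_{jl'}-\sum_{l\ne j,k}A_l\hat\Gamma_{ll'}\Big\|\le\lambda. \tag{3}$$
The graph $\hat{\mathcal E}_{\rm cvx}(\hat\Gamma,M',\lambda)$ omits $\{j,k\}$ exactly when each of $j,k$ is dispensable for the other. For matrices, (3) is a semidefinite feasibility problem of polynomial size.

**Theorem 1.** *Suppose that A1–A4 hold, with any $d$.*

(i) *Whenever $\max_{j,k}\|\hat\Gamma_{jk}-\Gamma_{jk}\|\le\delta$,*
$$\mathcal E\{6(1+M)^2\delta\}\subseteq\hat{\mathcal E}_{\rm cvx}\{\hat\Gamma,M,(1+M)\delta\}\subseteq\mathcal E.$$

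(ii) *Let $x\ge2+\log(p)$ and $\delta=(x/n)^{1/2}+(nN)^{-\alpha/(2\alpha+1)}$. For a suitable $C_1$, with probability at least $1-e^{-x}$,*
$$\mathcal E(C\delta)\subseteq\hat{\mathcal E}_{\rm cvx}(\hat\Sigma,L^2M,C_1\delta)\subseteq\mathcal E.$$

**Remark 2.** Part (i) is deterministic and does not use the design. The $L^2$ norm of a kernel dominates its operator norm, so the covariance rates of [8, 14] become graph recovery guarantees, including those for unequal numbers of measurements. Part (ii) has a faster rate, and Theorem 4 shows that its second term is the limit of this approach.

### 3.2. A Rate-Optimal Estimator

Fix $x\ge2+d\log(p)$ and put
$$\delta=(x/n)^{1/2}+(nN^2)^{-\alpha/(2\alpha+1)},\qquad\lambda=C_1\delta. \tag{4}$$
If $N>\lceil\delta^{-1/(2\alpha)}\rceil$, keep only that many measurements per curve and redefine $N$ accordingly, leaving $\delta$ unchanged. Let $m_0$ be the largest power of two not exceeding $N$. Let $P_0$ be the orthogonal projection of $\mathbb R^K$ onto the coefficient vectors of $\mathcal S_{m_0}\subseteq\mathcal S_m$, and put $P_1=I-P_0$. Compute $\hat\Sigma^{(1)},\ldots,\hat\Sigma^{(6)}$ from six disjoint batches.

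A *weight vector* is a vector $\pi$ of $p$ nonnegative integers with sum at most $6d$. It plays the role of a conditioning set. Let $H$ be block diagonal with blocks $\{\pi_l/(6d)\}^{1/2}I_K$, and let $J_j$ be the $pK\times K$ matrix embedding $\mathbb R^K$ as the $j$th block. When $\pi_j=0$, define the ridge and residual coefficients
$$\hat\Theta_j^{(a)}=(H\hat\Sigma^{(a)}H+\lambda I)^{-1}H\hat\Sigma^{(a)}J_j,\qquad \hat W_j^{(a)}=J_j-H\hat\Theta_j^{(a)}, \tag{5}$$
using a generalized inverse if necessary. When $\pi_j=\pi_k=0$, possibly with $j=k$, put
$$\hat F_{jk}(\pi)=\hat W_j^{(1)\top}\hat\Sigma^{(3)}\hat W_k^{(2)}+\lambda\,\hat\Theta_j^{(1)\top}\hat\Theta_k^{(2)}. \tag{6}$$
Let $\hat F'_{jk}(\pi)$ be the same statistic computed from batches 4, 5 and 6. Define
$$\hat\tau_{jk}(\pi)=\max\Big\{\|P_0\hat F_{jk}P_0\|,\ \|P_1\hat F_{jk}P_1\|,\ \|P_0\hat F_{jk}P_1\hat F_{jk}'^{\top}P_0\|^{1/2}\Big\},$$
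$$\hat\Delta_j(\pi)=\max_{\pi'}\max_{h\in\{0,1\}}\big\|P_h\{\hat F_{jj}(\pi)-\hat F_{jj}(\pi')\}P_h\big\|,$$
where $\pi'$ ranges over weight vectors with $\pi'\ge\pi$ coordinatewise and $\pi'_j=0$. The first statistic measures the dependence left after conditioning. The second measures how much further conditioning would improve the prediction of $X_j$.

The graph $\hat{\mathcal E}_{\rm opt}$ omits $\{j,k\}$ exactly when some $\pi$ with $\sum_l\pi_l\le4d$ and $\pi_j=\pi_k=0$ satisfies
$$\max\{\hat\Delta_j(\pi),\ \hat\Delta_k(\pi),\ \hat\tau_{jk}(\pi),\ \hat\tau_{kj}(\pi)\}\le C_2\lambda. \tag{7}$$

**Theorem 2.** *Suppose that A1–A4 hold, and let $\delta$ be given by (4). For suitable $C_1$ and $C_2$, with probability at least $1-e^{-x}$,*
$$\mathcal E(C\delta)\subseteq\hat{\mathcal E}_{\rm opt}\subseteq\mathcal E.$$

**Remark 3.** No minimum edge strength is assumed. Weak edges may be missed, but they neither create false edges nor hide strong ones. The search involves $p^{O(d)}$ ridge regressions, so its cost is polynomial for fixed $d$.

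**Remark 4.** The following calculation explains the rate. The error in $\hat\Sigma_{jk}$ has three parts. Sampling the curves contributes $n^{-1/2}$, the product of two measurement noises contributes $\{K/(nN^2)\}^{1/2}$, and the product of a curve with a measurement noise contributes $\{K/(nN)\}^{1/2}$. The last part limits covariance estimation. Its direction is random, however, so independent copies of it are nearly orthogonal. The products of independent factors in (6) and in $\hat\tau_{jk}$ exploit this. Balancing the second part against the bias $K^{-\alpha}$ then gives (4).

## 4. Lower Bounds and Division of Regimes

Write $r=\{\log(p)/n\}^{1/2}+(nN^2)^{-\alpha/(2\alpha+1)}$.

**Theorem 3.** *For all $n\ge1$, $N\ge2$, $p\ge2$, $d\ge1$ and $\tau\le c\min(1,r)$,*
$$\inf_{\hat{\mathcal E}}\sup_{\mathcal P(\tau)}\Pr(\hat{\mathcal E}\ne\mathcal E)\ge3/8.$$
*This holds for each of the FR and SR designs, even with zero means, uniform times, standard normal errors and at most one edge.*

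For $\alpha=2$, the covariance functions in the proof have uniformly bounded second partial derivatives. The lower bound therefore also holds under the smoothness assumptions of [14].

**Theorem 4.** *For every estimator $\hat\Gamma_{11}$, there is a model satisfying A1–A4 under which*
$$\Pr\big\{\|\hat\Gamma_{11}-\Gamma_{11}\|\ge c(nN)^{-\alpha/(2\alpha+1)}\big\}\ge1/3.$$

Theorems 1–3 combine into the main result.

**Corollary 1.** *For all $n\geq 1$, $N\geq 2$, $p\geq 2$ and $1\le d<p$,*
$$c\min(1,r)\le\tau^*\le C\min\Big[1,\ \Big\{\frac{d\log(p)}n\Big\}^{1/2}+(nN^2)^{-\frac{\alpha}{2\alpha+1}},\ \Big\{\frac{\log(p)}n\Big\}^{1/2}+(nN)^{-\frac{\alpha}{2\alpha+1}}\Big].$$
*In particular, $\tau^*\asymp\min(1,r)$ if either $d$ or $N$ is bounded.*

**Corollary 2.** *Suppose that $\log(p)\le n$, and put $N_*=[n/\{\log(p)\}^{2\alpha+1}]^{1/(4\alpha)}$.*

(a) *Sparse: if $d$ is bounded and $N/N_*\to0$, then $\tau^*\asymp(nN^2)^{-\alpha/(2\alpha+1)}$, which is of larger order than $\{\log(p)/n\}^{1/2}$.*

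(b) *Dense: if $d$ is bounded, $N\gtrsim N_*$ and $N/N_*^2\to0$, then $\tau^*\asymp\{\log(p)/n\}^{1/2}$, although no estimator of $\Gamma_{11}$ attains this rate uniformly.*

(c) *Ultra-dense: if $N\gtrsim N_*^2$, then $\tau^*\asymp\{\log(p)/n\}^{1/2}$ uniformly in $d$, and the convex estimator attains it.*

**Remark 5.** The lower bound $\{\log(p)/n\}^{1/2}$ is proved for fully observed curves, so in (b) and (c) discretization and noise cost only a constant factor. For $\alpha=2$, $N_*=n^{1/8}\{\log(p)\}^{-5/8}$. If $\log(p)\gtrsim n^{1/5}$, two measurements per curve already give the threshold of complete observation.

## 5. Discussion

Whether functional data are sparse or dense depends on the task. There is a polynomially wide range of $N$ in which the graph can be recovered as well as from complete curves, while the covariance cannot be estimated at the corresponding rate. In that range, guarantees derived only from uniform covariance error bounds are necessarily suboptimal.

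Some questions are not settled here. When $d$ diverges and $1\ll N\ll N_*^2$, the bounds in Corollary 1 can differ, by a factor of order at most $d^{1/2}$. It is not known whether the rate of Theorem 2 can be attained in that range at a computational cost whose exponent is free of $d$. The tuning parameters depend on $(\alpha,L,M)$, and on $d$ in Theorem 2, and adaptation has not been studied. Finally, the threshold may change if edge strength is measured in Hilbert–Schmidt norm, although Theorem 3 applies to that norm too because its edges have rank one.

## 6. Technical Details

### 6.1. Auxiliary Lemmas for Graph Recovery

For a generic pair of subjects, $U$ now denotes $2^{-1/2}(X_{2i-1}-X_{2i})$, which has the law of $X-\mu$. Let $\mathcal H$ be the Gaussian Hilbert space generated by $U$. Let $\mathcal H_{-j}$ and $\mathcal H_{-jk}$ be the subspaces generated without the indicated components. The residual $e_j=U_j-\sum_lB_{jl}U_l$ is independent of all curves with index other than $j$, for both subjects.

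Define
$$\Phi_jg=\int g\,\phi f_j,\qquad \Psi_jz=\phi^\top\Big(\int\phi\phi^\top f_j\Big)^{-1}z,\qquad Q_j=\Psi_j\Phi_j .$$
Then $\|\Phi_j\|,\|\Psi_j\|\le L$, $\Phi_j\Psi_j=I$, and $Q_j$ fixes $\mathcal S_m$. Put
$$\xi_j=\Phi_jU_j,\quad \Sigma=\mathrm{Var}(\xi),\quad \zeta_j=\Phi_je_j,\quad D_j=\mathrm{Var}(\zeta_j)\preceq\Sigma_{jj},\quad \eta^h=Z^h-\xi,\quad\bar\eta=\tfrac12(\eta^1+\eta^2).$$
Given the curves, $\eta^1$ and $\eta^2$ are independent and centered. Thus $\hat\Sigma$ is unbiased for $\Sigma$, and
$$\Xi:=\hat\Sigma-\Sigma=\Xi_0+\mathbb P(\xi\bar\eta^\top+\bar\eta\xi^\top),\qquad \Xi_0=(\mathbb P-E)\xi\xi^\top+\tfrac12\mathbb P(\eta^1\eta^{2\top}+\eta^2\eta^{1\top}). \tag{8}$$
For $w\in\mathbb R^{pK}$ with blocks $w_l$, write $|w|=\sum_l\|w_l\|$.

#### 6.1.1. Approximation and Residual Covariances

**Lemma 1.** *For all $j,k$, $\|(I-Q_j)\Gamma_{jk}\|\le CK^{-\alpha}$ and $\mathrm{tr}\,\Sigma_{jj}\le C$. In the setting of Section 3.2, $\mathrm{tr}(P_1\Sigma_{jj}P_1)\le C/N$. With $B^\circ_{jl}=\Phi_jB_{jl}\Psi_l$,*
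$$\xi_j=\sum_{l\neq j}B^\circ_{jl}\xi_l+\zeta_j+t_j,\qquad \|\mathrm{Var}(t_j)\|+\max_k\|\mathrm{Cov}(t_j,\xi_k)\|\le CK^{-\alpha}, \tag{9}$$
*where $t_j$ has coordinates in $\mathcal H_{-j}$.*

**Proof.** Let $\Pi_s$ be the orthogonal projection onto $\mathcal S_s$. The standard bound $\|(I-\Pi_s)g\|\le Cs^{-\alpha}\|g\|_{H^\alpha}$ and A3 give $\|(I-\Pi_s)\Gamma_{jk}\|\le Cs^{-\alpha}$. The first claim follows from $I-Q_j=(I-Q_j)(I-\Pi_m)$. It implies (9), because $t_j=\sum_l\Phi_jB_{jl}(I-Q_l)U_l$. Also, $\mathrm{tr}\,\Sigma_{jj}\le L^2E\|U_j\|^2\le L^3$.

Summing over $s=m_0,2m_0,4m_0,\ldots$ gives
$$E\|(I-\Pi_{m_0})U_j\|^2=\sum_s\mathrm{tr}\{(\Pi_{2s}-\Pi_s)\Gamma_{jj}\}\le C\sum_ss^{1-\alpha}\le C/m_0.$$
The density $f_j$ is uniformly within $L/m_0$ of a function that is bounded by $L$ and constant on the $m_0$ cells. Multiplication by that function commutes with $\Pi_{m_0}$. Hence $\mathrm{tr}(P_1\Sigma_{jj}P_1)\le E\|(I-\Pi_{m_0})(f_jU_j)\|^2\le C/m_0\le C/N$. ∎

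The next lemma controls $\Lambda_{jk}$ without any bound on the regression of $(X_j,X_k)$ on the remaining curves.

**Lemma 2.** *Let $j\ne k$.*

(i) *If $R_j-U_j$ and $R_k-U_k$ are bounded linear functions of $(U_l)_{l\ne j,k}$, then*
$$\|\Lambda_{jk}-\mathrm{Cov}(R_j,R_k)\|\le\|\mathrm{Var}(R_j-e_j)\|^{1/2}\|\mathrm{Var}(R_k-e_k)\|^{1/2}.$$

(ii) *For $l\in\{j,k\}$, let $W_l$ be a $pK\times K$ matrix such that blocks $j$ and $k$ of $W_l-J_l$ vanish. Suppose that $\|\mathrm{Var}(W_l^\top\xi-\zeta_l)\|\le a$ and $|W_lu|\le b\|u\|$ for all $u$. Then*
$$\|W_j^\top\Sigma W_k\|\le C(\|\Lambda_{jk}\|+a+K^{-\alpha}),\qquad \|\Lambda_{jk}\|\le C(\|W_j^\top\Sigma W_k\|+a+bK^{-\alpha}).$$

**Proof.** (i) Let $\mathsf P$ be the orthogonal projection onto $\mathcal H_{-jk}$, and put $y=\langle u,R_j\rangle$ and $y'=\langle v,R_k\rangle$. By Gaussianity,
$$\langle u,\Lambda_{jk}v\rangle=\mathrm{Cov}(y-\mathsf Py,\ y'-\mathsf Py')=\mathrm{Cov}(y,y')-\mathrm{Cov}(\mathsf Py,\mathsf Py').$$
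Now $\mathsf Py=\mathsf P\langle u,R_j-e_j\rangle$, and likewise for $y'$. Apply the Cauchy–Schwarz inequality.

(ii) For $l\in\{j,k\}$, put $R_l=(I-Q_l)U_l+\Psi_lW_l^\top\xi$. These have the form required in (i), and
$$R_l-e_l=(I-Q_l)(U_l-e_l)+\Psi_l(W_l^\top\xi-\zeta_l).$$
Since $\mathrm{Var}(U_l-e_l)\preceq\Gamma_{ll}$, Lemma 1 and (i) give $\|\Lambda_{jk}-\mathrm{Cov}(R_j,R_k)\|\le C(a+K^{-\alpha})$. The first inequality follows from $\Phi_lR_l=W_l^\top\xi$. For the second, expand $\mathrm{Cov}(R_j,R_k)$. One term is $\Psi_jW_j^\top\Sigma W_k\Psi_k^*$. Each of the other three contains a factor $I-Q_l$ and has norm at most $CbK^{-\alpha}$ by Lemma 1. ∎

#### 6.1.2. Concentration Inequalities

A variable of *type* $h$ is $y=g+w^\top\eta^h$, where $g\in\mathcal H$ and $w\in\mathbb R^{pK}$. Identify $y$ with $(g,w)$, and define the norms
$$\sigma(y)=\mathrm{sd}(g)+N^{-1/2}|w|,\qquad b(y)=\mathrm{sd}(g)+K^{1/2}|w|\le(KN)^{1/2}\sigma(y).$$

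**Lemma 3.** *If $y$ has type 1, $y'$ has type 2 and $q\ge2$, then*
$$\|(\mathbb P-E)yy'\|_{L^q}\le C\{\sigma(y)\sigma(y')(q/n)^{1/2}+b(y)b(y')q/n\}. \tag{10}$$
*The bound also holds for $y'=y$, of either type, with $\sigma(y')$ replaced by $b(y)$. Moreover, $Ey^2\le C\sigma(y)^2$.*

**Proof.** Let $v=w_j^\top\phi$. Apart from a factor $\pm 2^{-1/2}$, one subject contributes to $w_j^\top\eta_j^h$ the quantity
$$\frac1{N'}\sum_{\ell\in I_h}\Big\{X_j(T_{j\ell})v(T_{j\ell})-\int X_jvf_j\Big\}+\frac1{N'}\sum_{\ell\in I_h}\epsilon_{j\ell}v(T_{j\ell}).$$
Given the times $T$, the first term is Gaussian, possibly with nonzero mean. The second is sub-Gaussian with variance proxy $L^2N'^{-2}\sum_\ell v^2(T_{j\ell})$. Let $s_j^2$ be this proxy plus the conditional second moment of the first term. Then $s_j^2\le CK\|w_j\|^2$. The summands of the first term are iid and centered given $X_j$, so also $Es_j^2\le C\|w_j\|^2/N$.

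Let $s$ be $\mathrm{sd}(g)$ plus the sum of the $s_j$ over $j$ and both subjects. It depends only on the times indexed by $I_h$. Minkowski's inequality gives, for $k\ge1$,
$$E(|y|^{2k}\mid T)\le(Ck)^ks^{2k},\qquad s\le Cb(y),\qquad Es^2\le C\sigma(y)^2 .$$
The corresponding variable $s'$ for $y'$ is independent of $s$. By the conditional Cauchy–Schwarz inequality, for integers $k\ge2$,
$$E|yy'|^k\le(Ck)^k\,Es^k\,Es'^k\le k!\,C^k\{\sigma(y)\sigma(y')\}^2\{b(y)b(y')\}^{k-2}.$$
Similarly, $E|y|^{2k}\le k!\,C^k\sigma(y)^2b(y)^{2k-2}$. Bernstein's inequality [2, Theorem 2.10] and integration of its tail bound give (10). ∎

Lemma 3 is used in two ways.

- For vectors $y,y'$ of such variables, Minkowski's inequality bounds the $L^q$ norm of $\|(\mathbb P-E)yy'^\top\|_F$ by the root sum of squares of the entrywise bounds. Markov's inequality is then applied with $q=20x$.
- A bilinear form on two normed spaces of dimension at most $k$ has norm at most twice its maximum over $1/4$-nets of the unit balls. These nets can be chosen with at most $9^k$ points, so $q=C(k+x)$ gives a uniform bound.

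Each inequality below is used with failure probability at most $e^{-20x}$, conditionally on other batches where appropriate. For Theorem 2, fewer than 1000 inequalities are needed per triple $(j,k,\pi)$, and there are at most $p^2(p+1)^{6d}\le e^{14x}$ triples. Since $x\ge2$, they hold together with probability at least $1-e^{-x}$. The abbreviation *whp* refers to this event.

For the rest of Section 6.1, the setting is that of Section 3.2. The choices made there imply
$$\frac xn\le\delta^2,\qquad \frac K{nN^2}\le C\delta^2,\qquad K^{-\alpha}\le C\delta,\qquad K^2\delta\le C,\qquad N^2\le CK,\qquad N\lambda\le1. \tag{11}$$
If measurements were discarded, the second relation follows from $K\le CN^2$. The fourth uses $\alpha\ge2$. The last holds once $c_0$ is small relative to $C_1\geq 1$. The constants $C$ in the remaining lemmas do not depend on $C_1$. For a vector $y$, let $\sigma_F(y)^2=\sum_a\sigma(y_a)^2$.

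**Lemma 4.** *The following hold whp, where $y$ and $y'$ have types 1 and 2.*

(i) *For given vectors $y,y'$, $\|(\mathbb P-E)yy'^\top\|_F\le C\delta\,\sigma_F(y)\sigma_F(y')$.*

(ii) *For all $y,y'$ in two given spaces of dimension at most $K$, $|(\mathbb P-E)yy'|\le CN\delta\,\sigma(y)\sigma(y')$.*

(iii) *For all $w$, and all $g$ in a given subspace of $\mathcal H$ of dimension at most $8dK$, $|\mathbb P(g\,w^\top\bar\eta)|\le C\delta^{1/2}\mathrm{sd}(g)|w|$.*

(iv) *For all $l,w,w'$, $\|\mathbb P\bar\eta_l\bar\eta_l^\top\|\le C/N$ and $|w^\top\Xi_0w'|\le C\delta|w||w'|$.*

**Proof.** Use (10) and (11). In (i), the factor multiplying the norms is at most $C(\delta+KN\delta^2)\le C\delta$. In (ii), $q/n\le CN^2\delta^2$, so the factor is at most $CN\delta(1+KN^2\delta)\le CN\delta$.

For (iii), it suffices to treat $w$ supported on one block. Since $d\le Cx$, one has $q/n\le CK\delta^2$. The factor is at most $C(K^{1/2}\delta+K^{3/2}\delta^2)\le C\delta^{1/2}$.

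For (iv), apply the square version of Lemma 3 to $u^\top\eta_l^h$ with $\|u\|=1$ and $q=C(K+x)$. As $Kq/n\le C\delta$, this gives $\|\mathbb P\eta_l^h\eta_l^{h\top}\|\le C\{N^{-1}+(\delta/N)^{1/2}+\delta\}\le C/N$. Finally, every block of $\Xi_0$ has norm at most $C\delta$, by (i) for its first term and (ii) for its second. ∎

#### 6.1.3. Ridge Regression and Cancellation of Errors

Fix a weight vector with $\pi_j=0$. Let $\Theta_j$, $W_j$ and $F_{jk}$ be (5) and (6) with every $\hat\Sigma^{(a)}$ replaced by $\Sigma$. Put
$$S=H\Sigma H+\lambda I,\quad \rho_j=W_j^\top\xi-\zeta_j,\quad \Delta_j=\Delta_j(\pi)=\|F_{jj}-D_j\|,\quad \kappa_j=(1+\Delta_j/\lambda)^{1/2}.$$
The coordinates of $\rho_j$ lie in $\mathcal H_{-j}$. Hence
$$H\Sigma W_j=\lambda\Theta_j,\qquad F_{jj}-D_j=\mathrm{Var}(\rho_j)+\lambda\Theta_j^\top\Theta_j. \tag{12}$$
The Cauchy–Schwarz inequality gives $|H\theta|\le\|\theta\|$. Consequently,
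$$\|\mathrm{Var}(\rho_j)\|\le\lambda\kappa_j^2,\qquad\|\Theta_j\|\le\kappa_j,\qquad |W_ju|\le2\kappa_j\|u\|, \tag{13}$$
$$|H\theta|\le\lambda^{-1/2}\|S^{1/2}\theta\|,\qquad \mathrm{sd}(\theta^\top H\xi)\le\|S^{1/2}\theta\|. \tag{14}$$

**Lemma 5.** *If $\pi'\ge\pi$ and $\pi'_j=0$, then $D_j\preceq F_{jj}(\pi')\preceq F_{jj}(\pi)$. The weights $\pi^j_l=\lceil d\|B_{jl}\|/M\rceil$ have sum at most $2d$, and $\Delta_j(\pi)\le C\lambda$ whenever $\pi\ge\pi^j$.*

**Proof.** The first claim follows from (12) and
$$u^\top F_{jj}u=\min_w\Big\{\mathrm{Var}(u^\top\xi_j-w^\top\xi)+6d\lambda\sum_{l:\pi_l>0}\|w_l\|^2/\pi_l\Big\},$$
where $w_l=0$ whenever $\pi_l=0$. The bound on the sum follows from A4. If $\pi\ge\pi^j$ and $\|u\|=1$, take $w_l=B^{\circ\top}_{jl}u$. By (9), the variance is at most $u^\top D_ju+CK^{-\alpha}$. The penalty is at most $6L^4M^2\lambda$. ∎

**Lemma 6.** *Let $C_1$ be large enough, and let $\hat\Theta_j,\hat W_j$ come from one batch. Then $S^{1/2}(\hat\Theta_j-\Theta_j)=A_j+G_j$, where $A_j,G_j$ depend only on that batch and, whp,*
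$$\|A_j\|\le C\delta^{1/2}\kappa_j,\qquad \|G_j\|_F\le C(N\delta)^{1/2},\qquad \|G_jP_1\|_F\le C\delta^{1/2}. \tag{15}$$
*For any given matrix $V$ independent of the batch, whp,*
$$\|G_j^\top V\|_F\le C(\delta/N)^{1/2}\|V\|_F. \tag{16}$$
*Write $\sigma(w)=(w^\top\Sigma w)^{1/2}+N^{-1/2}|w|$, and let $\sigma_F(W)$ be the root sum of squares of $\sigma$ over the columns of $W$. Then, whp, for all $u$,*
$$\sigma_F(\hat W_jP_0)\le C\kappa_j,\qquad \sigma(\hat W_jP_1u)\le C\kappa_jN^{-1/2}\|u\|. \tag{17}$$

**Proof.** Apply Lemma 4(iii) to the span of the coordinates of $\xi_j$, $\zeta_j$ and the $\xi_l$ with $\pi_l>0$. Together with (8), (14) and Lemma 4(iv), this gives
$$|\theta^\top H\Xi H\theta|\le C\{\delta/\lambda+(\delta/\lambda)^{1/2}\}\,\theta^\top S\theta .$$
For large $C_1$, the matrix $\hat S=H\hat\Sigma H+\lambda I$ therefore satisfies $\hat S\succeq S/2$, so that $\|S^{1/2}\hat S^{-1}S^{1/2}\|\le2$. By (12), $\hat\Theta_j-\Theta_j=\hat S^{-1}H\Xi W_j$. Define
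$$G_j=S^{1/2}\hat S^{-1}H\,\mathbb P(\bar\eta\zeta_j^\top),$$
and let $A_j$ be the remainder. For $w=H\theta$ and $w'=W_ju$,
$$w^\top\{\Xi W_j-\mathbb P(\bar\eta\zeta_j^\top)\}u=w^\top\Xi_0w'+\mathbb P\{(w^\top\xi)(w'^\top\bar\eta)\}+\mathbb P\{(w^\top\bar\eta)(u^\top\rho_j)\}.$$
By Lemma 4, (13) and (14), each term is at most $C\delta^{1/2}\kappa_j\|S^{1/2}\theta\|\|u\|$ in absolute value. This proves the bound on $A_j$.

Next, condition on all times, all errors and all curves with index other than $j$. Since $\pi_j=0$, this fixes $\hat S$ and the vectors $H\bar\eta$. The copies of $\zeta_j$ remain iid $\mathcal N(0,D_j)$. Hence $G_j$ is conditionally distributed as $\Upsilon\mathcal ZD_j^{1/2}$, where $\mathcal Z$ has independent standard normal entries and
$$\Upsilon\Upsilon^\top=\lfloor n/12\rfloor^{-1}S^{1/2}\hat S^{-1}\,\{H\,\mathbb P(\bar\eta\bar\eta^\top)H\}\,\hat S^{-1}S^{1/2}.$$
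The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks. By Lemma 4(iv), the matrix in braces thus has norm at most $C/N$ and trace at most $CK/N$. Since $\|S^{1/2}\hat S^{-1}\|\le2\lambda^{-1/2}$, (11) yields
$$\|\Upsilon\|_F^2\le CN\delta,\qquad x\|\Upsilon\|^2\le C\delta/N .$$
Gaussian concentration [2, Theorem 5.6] gives, whp, for fixed $\Upsilon'$ and $D\succeq0$,
$$\|\Upsilon'\mathcal ZD^{1/2}\|_F\le(\mathrm{tr}\,D)^{1/2}(\|\Upsilon'\|_F+Cx^{1/2}\|\Upsilon'\|).$$
Apply this with $(\Upsilon',D)$ equal to $(\Upsilon,D_j)$, $(\Upsilon,P_1D_jP_1)$ and $(V^\top\Upsilon,D_j)$. The trace bounds of Lemma 1 complete the proof of (15) and (16).

Finally, $\hat W_j=W_j-HS^{-1/2}(A_j+G_j)$. By (13), (14) and $N\lambda\le1$,
$$\sigma(\hat W_ju)\le C\{\|D_j^{1/2}u\|+\kappa_jN^{-1/2}\|u\|+(N\delta)^{-1/2}\|G_ju\|\}.$$
Now (17) follows from (15), Lemma 1 and $\mathrm{rank}(P_0)\le CN$. ∎

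**Lemma 7.** *Let $\pi_j=\pi_k=0$, possibly with $j=k$, and put $\beta=\delta\kappa_j\kappa_k$. Let $\tau_{jk}$ be the largest of $\|P_0F_{jk}P_0\|$, $\|P_1F_{jk}P_1\|$ and $\|P_0F_{jk}P_1\|$. Then, whp,*
$$\max_{h\in\{0,1\}}\|P_h(\hat F_{jk}-F_{jk})P_h\|\le C\beta,\qquad|\hat\tau_{jk}-\tau_{jk}|\le C\beta .$$

**Proof.** Random objects indexed by $j$ come from batch 1, those indexed by $k$ from batch 2, and $\Xi$ from batch 3. When (6) is expanded with $\Sigma$ in place of $\hat\Sigma^{(3)}$, the terms linear in $\hat\Theta-\Theta$ cancel by (12). Thus
$$\hat F_{jk}-F_{jk}=(A_j+G_j)^\top(A_k+G_k)+\hat W_j^\top\Xi\hat W_k. \tag{18}$$
Given batches 1 and 2, the last term is the average of two matrices of the form treated in Lemma 4(i) and (ii), with norms controlled by (17).

*The block $(1,1)$.* By (15), the first term of (18) contributes at most $C\beta$. By Lemma 4(ii) and (17), the second contributes at most $CN\delta\,\kappa_j\kappa_k/N=C\beta$.

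*The block $(0,0)$.* The second term contributes at most $C\beta$ by Lemma 4(i) and (17). Split the first term as $A_j^\top A_k+A_j^\top G_k+G_j^\top(A_k+G_k)$. The first piece has norm at most $C\beta$. Since $\mathrm{rank}(P_0)\le CN$,
$$\|A_jP_0\|_F\le C(N\delta)^{1/2}\kappa_j,\qquad \|(A_k+G_k)P_0\|_F\le C(N\delta)^{1/2}\kappa_k .$$
Independence of the batches and (16) then bound the other two pieces by $C\beta$.

*The block $(0,1)$.* Put $F=P_0F_{jk}P_1$ and $\hat F=P_0\hat F_{jk}P_1$. Write $\hat F=F+R+O$, where
$$R=P_0A_j^\top(A_k+G_k)P_1,\qquad O=P_0G_j^\top(A_k+G_k)P_1+P_0\hat W_j^\top\Xi\hat W_kP_1 .$$
For any given $V$ independent of batches 1–3, whp,
$$\|R\|\le C\beta,\qquad\|O\|_F\le CN^{1/2}\beta,\qquad\|OV\|_F\le CN^{-1/2}\beta\|V\|_F. \tag{19}$$
The first bound follows from (15). For the second, use (15) on the first term of $O$, and apply Lemma 4(ii) and (17) to each row of its second term. For the third, use (16) with the matrix $(A_k+G_k)P_1V$, and Lemma 4(i) with $\sigma_F(\hat W_kP_1V)\le C\kappa_kN^{-1/2}\|V\|_F$.

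Let $\hat F'=F+R'+O'$ be the corresponding decomposition from batches 4–6. Then
$$\hat F\hat F'^\top=(F+R)(F+R')^\top+O\hat F'^\top+(F+R)O'^\top .$$
By the rank bound and (19), both $\hat F'$ and $F+R$ have Frobenius norm at most $CN^{1/2}(\|F\|+\beta)$. Apply the third bound in (19) to $O$ with $V=\hat F'^\top$, and to $O'$ with $V=(F+R)^\top$. This gives
$$\|\hat F\hat F'^\top-FF^\top\|\le C\beta(\|F\|+\beta).$$
Considering separately the cases $\|F\|\ge\beta$ and $\|F\|<\beta$ shows that $\big|\|\hat F\hat F'^\top\|^{1/2}-\|F\|\big|\le C\beta$. ∎

### 6.2. Proofs of Results in Section 3

**Proof of Theorem 1.** (i) If $\{j,k\}\notin\mathcal E$, then $A_l=B_{jl}$ satisfies (3), and the same holds with $j$ and $k$ exchanged.

Conversely, suppose that $\{j,k\}$ is omitted. Let $R_j=U_j-\sum_lA_lU_l$ for a solution of (3), and define $R_k$ likewise. With $a=2(1+M)\delta$, one has $\|\mathrm{Cov}(R_j,U_l)\|\le a$ for all $l\ne j$. Setting $A_k=0$, the difference $R_j-e_j=\sum_{l\ne j}(B_{jl}-A_l)U_l$ is independent of $e_j$. Hence
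$$\|\mathrm{Var}(R_j-e_j)\|=\|\mathrm{Cov}(R_j,R_j-e_j)\|\le2Ma,$$
and the same bound holds for $k$. Since $R_k$ does not involve $U_j$, $\|\mathrm{Cov}(R_j,R_k)\|\le(1+M)a$. Lemma 2(i) gives $\|\Lambda_{jk}\|\le(1+3M)a\le6(1+M)^2\delta$.

(ii) Apply Lemma 3 to the blocks of (8), using the Frobenius bound for $\xi_j\xi_k^\top$ and Euclidean nets for the other terms. A union bound over the $p^2\le e^{2x}$ blocks shows that, with probability at least $1-e^{-x}$,
$$\max_{j,k}\|\hat\Sigma_{jk}-\Sigma_{jk}\|\le C\Big\{\Big(\frac xn\Big)^{1/2}+\Big(\frac{K+x}{nN}\Big)^{1/2}+\frac{K(K+x)}n\Big\}\le C\delta .$$
The last step uses $x/n\le\delta^2$, $K/(nN)\le C\delta^2$ and $K^2\delta\le C$. If $\{j,k\}\notin\mathcal E$, then by (9) the matrices $A_l=B^\circ_{jl}$ satisfy (3) once $C_1$ is large.

If $\{j,k\}$ is omitted, define $W_j$ by $W_j^\top z=z_j-\sum_lA_lz_l$, and define $W_k$ likewise. Then $\|\mathrm{Cov}(W_j^\top\xi,\xi_l)\|\le C\delta$ for all $l\ne j$, and
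$$W_j^\top\xi-\zeta_j=\sum_{l\ne j}(B^\circ_{jl}-A_l)\xi_l+t_j .$$
The argument of (i), together with (9), gives $\|\mathrm{Var}(W_j^\top\xi-\zeta_j)\|\le C\delta$, the same bound for $k$, and $\|W_j^\top\Sigma W_k\|\le C\delta$. Lemma 2(ii) completes the proof. ∎

**Proof of Theorem 2.** Work on the event, of probability at least $1-e^{-x}$, on which Lemma 7 holds for every admissible $(j,k,\pi)$.

Let $\sum_l\pi_l\le4d$ and $\pi_j=0$. By Lemma 5, $\kappa_j(\pi')\le\kappa_j(\pi)$ for every $\pi'$ in the definition of $\hat\Delta_j(\pi)$. Replacing $\hat F_{jj}$ by $F_{jj}$ in that definition therefore changes its value by at most
$$C\delta\kappa_j^2(\pi)\le\{\lambda+\Delta_j(\pi)\}/4,$$
provided that $C_1$ is large enough. The difference $F_{jj}(\pi)-F_{jj}(\pi')$ is positive semidefinite, with norm at most $\Delta_j(\pi)$. For $\pi'=\pi+\pi^j$, its norm is at least $\Delta_j(\pi)-C\lambda$. Since $\|A\|/2\le\max_h\|P_hAP_h\|\le\|A\|$ for $A\succeq0$, it follows that
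$$\Delta_j(\pi)/4-C\lambda\le\hat\Delta_j(\pi)\le2\Delta_j(\pi)+\lambda. \tag{20}$$
Also, because $F_{kj}=F_{jk}^\top$,
$$\max(\tau_{jk},\tau_{kj})\le\|F_{jk}\|\le2\max(\tau_{jk},\tau_{kj}). \tag{21}$$

Suppose that $\{j,k\}\notin\mathcal E$, and take $\pi=\pi^j+\pi^k$. This vector has sum at most $4d$ and vanishes at $j$ and $k$. Lemma 5 gives $\kappa_j,\kappa_k\le C$. By (13) and Lemma 2(ii) with $\Lambda_{jk}=0$,
$$\|F_{jk}\|\le\|W_j^\top\Sigma W_k\|+\lambda\kappa_j\kappa_k\le C\lambda .$$
Lemma 7, (20) and (21) show that (7) holds for a large enough $C_2$. Hence $\hat{\mathcal E}_{\rm opt}\subseteq\mathcal E$.

Conversely, suppose that some $\pi$ satisfies (7). By (20), $\kappa_j,\kappa_k\le C$. Lemma 7 and (21) then give $\|F_{jk}\|\le C\lambda$, so that $\|W_j^\top\Sigma W_k\|\le C\lambda$. By (13) and Lemma 2(ii), $\|\Lambda_{jk}\|\le C\lambda=CC_1\delta$. ∎

### 6.3. Auxiliary Lemma for the Lower Bounds

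In the remaining proofs, the times have uniform marginals under the FR or SR design, and the errors are independent standard normal variables. Fix a nonzero smooth function $\psi$ supported in $(0,1)$, with $|\psi|\le1$ and $\int\psi=0$. For an integer $m$ and $\omega\in\{-1,1\}^m$, put
$$\psi_{1\omega}(t)=\sum_{a=1}^m\omega_a\psi(2mt-a+1),\qquad\psi_{2\omega}(t)=\psi_{1\omega}(t-1/2).$$
These two functions have disjoint supports, and their squares do not depend on $\omega$. They satisfy $\|\psi_{j\omega}\|^2=\|\psi\|^2/2$ and $\|\psi_{j\omega}\|_{H^\alpha}\le Cm^\alpha$. Set $\theta=\varepsilon m^{-\alpha}$, where $\varepsilon>0$ is a small constant.

**Lemma 8.** *Suppose that $n\ge N^{4\alpha}$, and let $m=\lceil(nN^2)^{1/(2\alpha+1)}\rceil$. Let $X_j=\theta^{1/2}V_j\psi_{j\omega}$ for $j=1,2$, where $V_1,V_2$ are jointly normal with mean zero, unit variances and correlation $\varrho$. Let the other curves be zero. Denote by $\bar P_\varrho$ the law of the data averaged over uniform $\omega$. For small enough $\varepsilon$, the total variation distance between $\bar P_0$ and $\bar P_{1/2}$ is at most $1/4$.*

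**Proof.** Only the first two curves matter. Divide $Y_{ij\ell}$ by $\{1+\theta\psi_{j\omega}^2(T_{ij\ell})\}^{1/2}$, a transformation that depends on neither $\omega$ nor $\varrho$. Put $g_{j\omega}=\psi_{j\omega}(1+\theta\psi_{j\omega}^2)^{-1/2}$. Given the times, the $2N$ transformed responses of one subject are $\mathcal N(0,I+A_\omega)$. The matrix $A_\omega$ has zero diagonal and off-diagonal entries
$$\theta\,E(V_jV_k)\,g_{j\omega}(T_{j\ell})\,g_{k\omega}(T_{k\ell'}).$$
The condition on $n$ implies $m\ge N^2$, so $\|A_\omega\|_F\le2N\theta\le1/2$ for small $\varepsilon$.

Let $P_*$ be the law under which all transformed responses are independent standard normal, with the same design. Let $\mathcal L_\omega$ be the likelihood ratio for one subject with respect to $P_*$. Gaussian integration and expansion of the log determinant give
$$E_*(\mathcal L_\omega\mathcal L_{\omega'}\mid T)=\det(I-A_\omega A_{\omega'})^{-1/2}\le1+\tfrac12\mathrm{tr}(A_\omega A_{\omega'})+CN^4\theta^4 .$$
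Each off-diagonal entry involves two independent times, except for entries with $\ell=\ell'$ under the SR design. Those vanish because the supports are disjoint. Since $|\int g_{j\omega}g_{j\omega'}|\le|\omega^\top\omega'|/(2m)$,
$$E\,\mathrm{tr}(A_\omega A_{\omega'})\le N^2\theta^2(\omega^\top\omega')^2/m^2 .$$
Now $nN^2\theta^2\le\varepsilon^2m$ and $nN^4\theta^4\le\varepsilon^4m^{2-2\alpha}\le\varepsilon^4$. For independent uniform $\omega,\omega'$, the variable $m^{-1/2}\omega^\top\omega'$ is sub-Gaussian with variance proxy one. Therefore
$$1+\chi^2(\bar P_\varrho,P_*)\le e^{C\varepsilon^4}E\exp\{\varepsilon^2(\omega^\top\omega')^2/(2m)\}\le e^{C\varepsilon^4}(1-\varepsilon^2)^{-1/2}.$$
For small $\varepsilon$, both mixtures are within $1/8$ of $P_*$ in total variation. ∎

### 6.4. Proofs of Results in Section 4

**Proof of Theorem 3.** It suffices to find two mixtures of models in $\mathcal P(\tau)$ at total variation distance at most $1/4$, one with empty graphs and one with nonempty graphs.

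First let $X_j(t)=V_j$ for all $t$, with standard normal $V_j$. In the null model, the $V_j$ are independent. In the alternative, one of the $q=\lfloor p/2\rfloor$ pairs $(V_{2a-1},V_{2a})$ is chosen uniformly and given correlation $\varrho$, where
$$\varrho^2=\min\{1/2,\ \log(1+q/4)/(2n)\}.$$
These models satisfy A1–A4, and the edge has strength $\varrho$. Even if the curves are fully observed, the $\chi^2$ divergence of the mixture from the null is $\{(1-\varrho^2)^{-n}-1\}/q\le1/4$. The total variation distance is therefore at most $1/4$. This proves the claim for $\tau\le c\min[1,\{\log(p)/n\}^{1/2}]$.

If $n<N^{4\alpha}$, then $(nN^2)^{-\alpha/(2\alpha+1)}<n^{-1/2}$ and the proof is complete. Otherwise, use the models of Lemma 8. They satisfy A3 for small $\varepsilon$, because $\theta\|\psi_{j\omega}\|_{H^\alpha}\le C\varepsilon$. They satisfy A4 with
$$B_{12}u=\varrho\,\psi_{1\omega}\langle\psi_{2\omega},u\rangle/\|\psi_{2\omega}\|^2,\qquad B_{21}=B_{12}^*,$$
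both of norm $\varrho$. The graph is empty for $\varrho=0$. For $\varrho=1/2$, it has one edge, of strength $\theta\|\psi\|^2/4\ge c(nN^2)^{-\alpha/(2\alpha+1)}$. Lemma 8 completes the proof. ∎

**Proof of Theorem 4.** Take $m=\lceil(nN)^{1/(2\alpha+1)}\rceil$ and $g_\omega=1/2+\theta\psi_{1\omega}$. Let $X_1=Vg_\omega$ with $V$ standard normal, and let the other curves be zero. Assumptions A1–A4 hold for small $\varepsilon$, and $\Gamma_{11}$ maps the constant function $1$ to $g_\omega/2$.

Suppose that $\omega$ and $\omega'$ differ in one coordinate. Even if the scores $V$ are observed, the Kullback–Leibler divergence between the two laws is at most $nN\|g_\omega-g_{\omega'}\|^2/2\le nN\theta^2/m\le\varepsilon^2$.

Let $\hat\omega$ minimize $\|2\hat\Gamma_{11}1-g_{\hat\omega}\|$. By Assouad's lemma [17, Theorem 2.12], there is an $\omega$ for which the expected Hamming distance from $\hat\omega$ is at least $m(1-\varepsilon)/2$. This distance is at most $m$, so for small $\varepsilon$ it is at least $m/8$ with probability at least $1/3$. On that event,
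$$\|\hat\Gamma_{11}-\Gamma_{11}\|\ge\|g_{\hat\omega}-g_\omega\|/4\ge c\theta. \qquad ∎$$

**Proofs of Corollaries 1 and 2.** For Corollary 1, combine Theorem 3, Theorem 2 with $x=2+d\log(p)$, Theorem 1(ii) with $x=2+\log(p)$, and the bound $\|\Lambda_{jk}\|\le L$. For Corollary 2, the ratios of $(nN^2)^{-\alpha/(2\alpha+1)}$ and $(nN)^{-\alpha/(2\alpha+1)}$ to $\{\log(p)/n\}^{1/2}$ are $(N_*/N)^{2\alpha/(2\alpha+1)}$ and $(N_*^2/N)^{\alpha/(2\alpha+1)}$, respectively. The claims follow from Corollary 1 and Theorems 1 and 4. ∎
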